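\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\MoM}{\mathrm{MoM}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Short Proof of the Moments of Moments Asymptotics for Random Orthogonal and Symplectic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Claeys, Forkel and Keating determined how the moments of moments of orthogonal and symplectic characteristic polynomials grow with the matrix size $N$. We give a short proof of their result, including every phase and the subcritical constants. It uses neither Riemann--Hilbert analysis nor Fisher--Hartwig asymptotics of Toeplitz+Hankel determinants. A deterministic inequality moves the problem to a circle of radius $e^{-t/N}$, where exact identities for analytic symbols apply.
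\end{abstract}

\section{Introduction}

Average a power of the modulus of a random characteristic polynomial over the unit circle, and then take a moment of the result over the matrix ensemble. The growth rate of this \emph{moment of moments} changes at certain critical exponents. For the orthogonal and symplectic groups, the growth rates and critical exponents were found by Claeys, Forkel and Keating \cite{CFK}, who also describe applications to spectral determinants and $L$-functions. Their proof rests on difficult estimates for joint moments at prescribed points of the unit circle. The purpose of this paper is to show that the average over the circle makes those estimates unnecessary.

\subsection{Context}

Let $\mathcal G$ be one of $U(n)$, $O(n)$, $SO(n)$, $SO^-(n)=O(n)\setminus SO(n)$, or the group $Sp(2n)$ of unitary symplectic matrices, with normalized Haar measure. We write $N$ for the size of the matrices, so that $N=2n$ for $Sp(2n)$ and $N=n$ otherwise. For $U\in\mathcal G$, $\alpha>0$ and $m\in\mathbb N=\{1,2,\dots\}$, put
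\[
P(z):=\det(I-zU),\qquad M(r):=\frac1{2\pi}\int_0^{2\pi}|P(re^{i\theta})|^{2\alpha}\,\dd\theta,\qquad
\MoM_{\mathcal G}(m,\alpha):=\E_{\mathcal G}\big[M(1)^m\big].
\]

For $U(n)$, the asymptotics predicted by Fyodorov and Keating \cite{FK} were proved by Claeys and Krasovsky \cite{CK} for $m=2$, and by Fahs \cite{Fahs} for all $m\in\mathbb N$ (up to bounded factors outside the subcritical phase). For $SO(2n)$ and $Sp(2n)$, integer $\alpha$ was treated by Assiotis, Bailey and Keating \cite{ABK} and by Andrade and Best \cite{AB}.

The only proof for all $\alpha>0$ that we know of in the orthogonal and symplectic cases is that of \cite{CFK}. It uses two theorems obtained by Riemann--Hilbert analysis: the asymptotics of Deift, Its and Krasovsky \cite{DIK} for separated singularities, and the uniform estimates of Claeys, Glesner, Minakov and Yang \cite{CGMY} for merging singularities, which build on \cite{Fahs}. These lead to an $m$-fold integral, which is then bounded phase by phase. Recent work has replaced Riemann--Hilbert analysis by probabilistic \cite{AN,CMNN} or operator-theoretic \cite{BD} arguments in related problems, but it concerns the circular ensembles.

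Several ideas below have earlier sources. Basor and Widom \cite{BW} regularize a Fisher--Hartwig symbol, apply the Borodin--Okounkov identity, deform contours around the branch cuts, and compare the resulting Fredholm determinant with one whose behaviour is known; see also \cite{TW} for such a regularization with several singularities. Bourgade and Falconet \cite{BF} smooth singularities below the mean spacing, decouple them, and take the constant from the one-point formula. Courteaut and Johansson \cite{CJ} use the Basor--Ehrhardt identities for Gaussian approximation on the orthogonal and symplectic groups. Finally, Section \ref{sec:integral} is a form of power counting in Hepp sectors \cite{Hepp}.

\subsection{Statement of Results}

Throughout, upper signs refer to the orthogonal ensembles and lower signs to $Sp(2n)$. With $G$ the Barnes function, let
\[
\alpha_m^\pm:=\frac{\sqrt{8m-3}\pm1}{4m-2},\qquad \gamma:=\frac{G(1+\alpha)^2}{G(1+2\alpha)},
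\]
\[
C^\pm(m,\alpha):=\gamma^m\,\frac{4^{-\alpha^2m^2\pm\alpha m}}{\pi^m}\prod_{j=0}^{m-1}
\frac{\Gamma(1-\alpha^2-j\alpha^2)\,\Gamma\big(\frac{1-\alpha^2\pm\alpha}{2}-j\alpha^2\big)^2}{\Gamma(1-\alpha^2)\,\Gamma\big(1\pm\alpha-\alpha^2(m+j)\big)},
\]
where the two factors $\Gamma(1-\alpha^2)$ are cancelled when $j=0$. We write $f\asymp g$, or $f=e^{\mathcal O(1)}g$, when $f/g$ stays between two positive constants. We prove the two main theorems of \cite{CFK}.

\begin{theorem}[\cite{CFK}]\label{thm:Sp}
For $m\in\mathbb N$ and $\alpha>0$, as $n\to\infty$,
\[
\MoM_{Sp(2n)}(m,\alpha)=\begin{cases}
(1+o(1))\,(2n)^{m\alpha^2}C^-(m,\alpha), & \alpha<\alpha_m^-,\\
e^{\mathcal O(1)}n^{m\alpha^2}\log n, & \alpha=\alpha_m^-,\\
e^{\mathcal O(1)}n^{2(m\alpha)^2+m\alpha-m}, & \alpha>\alpha_m^-.
\end{cases}
\]
\end{theorem}

\begin{theorem}[\cite{CFK}]\label{thm:O}
For $\mathcal G\in\{O(n),SO(n),SO^-(n)\}$, $m\in\mathbb N\setminus\{2\}$ and $\alpha>0$, as $n\to\infty$,
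\[
\MoM_{\mathcal G}(m,\alpha)=\begin{cases}
(1+o(1))\,n^{m\alpha^2}C^+(m,\alpha), & \alpha<\alpha_m^+,\\
e^{\mathcal O(1)}n^{m\alpha^2}\log n, & \alpha=\alpha_m^+,\\
e^{\mathcal O(1)}n^{2(m\alpha)^2-m\alpha-m}, & \alpha>\alpha_m^+,
\end{cases}
\]
while for $m=2$,
\[
\MoM_{\mathcal G}(2,\alpha)=\begin{cases}
(1+o(1))\,n^{2\alpha^2}C^+(2,\alpha), & \alpha<\frac1{\sqrt2},\\
e^{\mathcal O(1)}n^{2\alpha^2}\log n, & \alpha=\frac1{\sqrt2},\\
e^{\mathcal O(1)}n^{4\alpha^2-1}, & \frac1{\sqrt2}<\alpha<\frac{\sqrt5+1}4,\\
e^{\mathcal O(1)}n^{4\alpha^2-1}\log n, & \alpha=\frac{\sqrt5+1}4,\\
e^{\mathcal O(1)}n^{8\alpha^2-2\alpha-2}, & \alpha>\frac{\sqrt5+1}4.
\end{cases}
\]
\end{theorem}

The first line of each formula is the \emph{subcritical phase}. Haar measure on $O(n)$ is the mean of the measures on its two components, so from now on $\mathcal G$ is $SO(n)$, $SO^-(n)$ or $Sp(2n)$.

\subsection{Proof Strategy and Outline}\label{sec:outline}

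Beyond textbook analysis, the proof quotes only exact formulae: Selberg's integral and the Keating--Snaith product (Section \ref{sec:sub}), and the Borodin--Okounkov and Basor--Ehrhardt identities for analytic symbols (Theorem \ref{thm:identities}).

For a parameter $t>0$ and $N\ge\max\{3,t\}$, set
\[
\delta:=t/N\in(0,1],\qquad r:=e^{-\delta}.
\]
We start from two classical inequalities.

\begin{lemma}\label{lem:radius}
For every unitary $N\times N$ matrix, $M(r)\le M(1)\le e^{\alpha t}M(r)$.
\end{lemma}

\begin{proof}
The function $|P|^{2\alpha}$ is subharmonic, so $M$ is nondecreasing. For $|\zeta|=1$ we have $|1-r\zeta|^2=(1-r)^2+r|1-\zeta|^2$. Multiplying over the eigenvalues gives $|P(re^{i\theta})|^2\ge r^N|P(e^{i\theta})|^2$, and $r^N=e^{-t}$.
\end{proof}

We may therefore study $\E_{\mathcal G}[M(r)^m]$. One large value of $t$ will give the order of magnitude in every phase, and letting $t\to0$ after $N\to\infty$ will give the subcritical constant.

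For $a>0$, $b\in\mathbb R$ and $\theta\in(0,\pi)^m$, define
\begin{align*}
W_r(\theta)&:=\prod_{1\le j<k\le m}\big|(1-r^2e^{i(\theta_j-\theta_k)})(1-r^2e^{i(\theta_j+\theta_k)})\big|^{-2a}\prod_{j=1}^m\big|1-r^2e^{2i\theta_j}\big|^{b},\\
I_r&:=\int_{(0,\pi)^m}W_r(\theta)\,\frac{\dd\theta}{\pi^m}.
\end{align*}
Unless stated otherwise, $a=\alpha^2$ and $b=-\alpha^2\pm\alpha$. Define $D_N(\theta,t)$ by
\begin{equation}\label{eq:D}
\E_{\mathcal G}\prod_{j=1}^m|P(re^{i\theta_j})|^{2\alpha}=(1-r^2)^{-m\alpha^2}\,W_r(\theta)\,D_N(\theta,t).
\end{equation}
Since $P$ has real coefficients, Fubini's theorem gives
\begin{equation}\label{eq:Fubini}
\E_{\mathcal G}\big[M(r)^m\big]=(1-r^2)^{-m\alpha^2}\int_{(0,\pi)^m}W_r(\theta)\,D_N(\theta,t)\,\frac{\dd\theta}{\pi^m}.
\end{equation}
The next two lemmas control the two factors of the integrand. They are proved in Sections \ref{sec:det} and \ref{sec:integral}.

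\begin{lemma}\label{lem:D}
\begin{enumerate}
\item[(i)] There is a constant $C$, depending only on $m$ and $\alpha$, such that $|D_N(\theta,t)-1|\le e^{C/t}-1$ for all $\theta$, all $t>0$ and all $N\ge\max\{3,t\}$.
\item[(ii)] For fixed $t>0$, the limit
\[
d(t):=\lim_{N\to\infty}(1-r^2)^{\alpha^2}\,\E_{U(N)}|P(r)|^{2\alpha}
\]
exists, and $D_N(\theta,t)\to d(t)^m$ for fixed distinct $\theta_1,\dots,\theta_m\in(0,\pi)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:I}
Let $a>0$ and $b\in\mathbb R$ be arbitrary, and put
\[
B_k:=(k-1)(ak-1),\qquad E_k:=k\big(2a(k-1)-b-1\big).
\]
Consider the list $(0,B_m,E_m)$, with $B_m$ omitted if $m=1$. Let $\lambda$ be its maximum and $\nu$ the number of entries equal to $\lambda$. Then, as $\delta\to0$,
\[
I_{e^{-\delta}}\asymp\delta^{-\lambda}\big(\log(1/\delta)\big)^{\nu-1}.
\]
\end{lemma}

The three entries correspond to separated points $\theta_j$, to a single cluster in the bulk of $(0,\pi)$, and to a single cluster at an edge.

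We now deduce the order of magnitude in all phases. By Lemma \ref{lem:D}(i), we can fix $t$ so large that $\frac12\le D_N\le\frac32$. Then Lemma \ref{lem:radius}, \eqref{eq:Fubini} and Lemma \ref{lem:I} give
\begin{equation}\label{eq:order}
\MoM_{\mathcal G}(m,\alpha)\asymp N^{m\alpha^2+\lambda}(\log N)^{\nu-1}.
\end{equation}
For our values of $a$ and $b$,
\[
B_m=(m-1)(m\alpha^2-1),\quad E_m=m\big((2m-1)\alpha^2\mp\alpha-1\big),\quad E_m-B_m=(m\alpha)^2\mp m\alpha-1.
\]
Thus $E_m$ has the sign of $\alpha-\alpha_m^\pm$, and $E_m-B_m$ has the sign of $m\alpha-\frac{\sqrt5\pm1}2$.

First exclude the orthogonal case with $m=2$. If $m\ge2$ and $B_m\ge0$, then $m\alpha\ge\sqrt m>\frac{\sqrt5\pm1}2$, so $E_m>B_m$. Hence only the entries $0$ and $E_m$ can be maximal. As $m\alpha^2+E_m=2(m\alpha)^2\mp m\alpha-m$, formula \eqref{eq:order} gives the three stated orders.

In the orthogonal case with $m=2$, the maximal entry is $0$ for $\alpha\le\frac1{\sqrt2}$, then $B_2=2\alpha^2-1$ up to $\alpha=\frac{\sqrt5+1}4$, and then $E_2=6\alpha^2-2\alpha-2$. We have $\nu=2$ at the two transition points and $\nu=1$ elsewhere, which gives the five stated orders. Only the subcritical constants remain.

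\section{Proof of the subcritical phases}\label{sec:sub}

By the preceding discussion, in the subcritical phase $E_m<0$, and also $B_m<0$ if $m\ge2$. These inequalities persist when $(a,b)$ is replaced by $((1+\eta)a,(1+\eta)b)$ with $\eta>0$ small. Lemma \ref{lem:I} therefore shows that $\int W_r^{1+\eta}\,\dd\theta$ stays bounded as $r\to1$.

Fix $t>0$. By Lemma \ref{lem:D}, the integrands in \eqref{eq:Fubini} are then uniformly integrable, and they converge almost everywhere to $d(t)^mW_1$. Since $N(1-r^2)\to2t$,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}N^{-m\alpha^2}\,\E_{\mathcal G}\big[M(r)^m\big]=\big((2t)^{-\alpha^2}d(t)\big)^m I_1 .
\end{equation}

We do not need to compute $d(t)$. The formula of Keating and Snaith \cite{KS}, a consequence of Selberg's integral, states that
\[
\E_{U(N)}|P(1)|^{2\alpha}=\prod_{j=1}^N\frac{\Gamma(j)\Gamma(j+2\alpha)}{\Gamma(j+\alpha)^2}=(1+o(1))\,\gamma N^{\alpha^2}.
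\]
By rotation invariance, $\E_{U(N)}M(r)=\E_{U(N)}|P(r)|^{2\alpha}$, and likewise at radius $1$. Averaging Lemma \ref{lem:radius} over $U(N)$ and letting $N\to\infty$ thus gives
\[
e^{-\alpha t}\gamma\le(2t)^{-\alpha^2}d(t)\le\gamma .
\]
By \eqref{eq:limit} and Lemma \ref{lem:radius}, every limit point of $N^{-m\alpha^2}\MoM_{\mathcal G}(m,\alpha)$ lies between $e^{-m\alpha t}\gamma^mI_1$ and $e^{m\alpha t}\gamma^mI_1$. Since $t>0$ is arbitrary, this sequence converges to $\gamma^mI_1$.

As in \cite{CFK}, the substitution $x_j=(1+\cos\theta_j)/2$ evaluates $I_1$. With $\beta=(1+b)/2$,
\begin{align*}
I_1&=\frac{4^{mb-m(m-1)a}}{\pi^m}\int_{(0,1)^m}\prod_{j<k}|x_j-x_k|^{-2a}\prod_{j=1}^m\big(x_j(1-x_j)\big)^{\beta-1}\dd x\\
&=\frac{4^{mb-m(m-1)a}}{\pi^m}\prod_{j=0}^{m-1}\frac{\Gamma(1-a-ja)\,\Gamma(\beta-ja)^2}{\Gamma(1-a)\,\Gamma(2\beta-(m+j-1)a)} .
\end{align*}
The second equality is Selberg's formula \cite{Selberg}. It holds when $\beta>(m-1)a$ and, if $m\ge2$, $a<1/m$; these are the conditions $E_m<0$ and $B_m<0$. Inserting the values of $a$ and $b$ gives $\gamma^mI_1=C^\pm(m,\alpha)$. This proves Theorems \ref{thm:Sp} and \ref{thm:O}, given Lemmas \ref{lem:D} and \ref{lem:I}. \qed

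\section{Proof of Lemma \ref{lem:D}}\label{sec:det}

Let $h(z)=\exp\sum_{k\ge1}v_kz^k$, where the series has real coefficients and radius of convergence greater than $1$. Put $v_{\rm e}=\sum_{k\text{ even}}v_k$ and $v_{\rm o}=\sum_{k\text{ odd}}v_k$. Let $c_k$ be the Fourier coefficients of $c(z)=h(1/z)/h(z)$, and let $H_L=(c_{L+j+k})_{j,k\ge0}$, a trace class operator on $\ell^2$.

\begin{theorem}[Geronimo--Case \cite{GC}, Borodin--Okounkov \cite{BO}, Basor--Ehrhardt \cite{BE}]\label{thm:identities}
For the unitary group,
\begin{equation}\label{eq:BO}
\E_{U(N)}|\det h(U)|^2=\exp\Big(\sum_{k\ge1}kv_k^2\Big)\det(I-H_{N+1}^2).
\end{equation}
For each $\mathcal G$ in the table below, with non-fixed eigenvalues $e^{\pm i\phi_1},\dots,e^{\pm i\phi_\ell}$, $\ell\ge1$,
\begin{equation}\label{eq:BE}
\E_{\mathcal G}\prod_{j=1}^\ell h(e^{i\phi_j})h(e^{-i\phi_j})=\exp\Big(\mu+\frac12\sum_{k\ge1}kv_k^2\Big)\det(I+\varepsilon H_L).
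\end{equation}
\[
\begin{array}{l|c|c|c|c}
\mathcal G&\text{fixed eigenvalues}&\mu&\varepsilon&L\\ \hline
SO^-(2\ell+1)&-1&v_{\rm o}&1&N\\
SO(2\ell+1)&1&-v_{\rm o}&-1&N\\
SO^-(2\ell+2)&1,\,-1&-v_{\rm e}&-1&N\\
Sp(2\ell)&\text{none}&-v_{\rm e}&-1&N+2\\
SO(2\ell)&\text{none}&v_{\rm e}&1&N
\end{array}
\]
\end{theorem}

The five rows are cases I, II, III, III, IV of \cite[Propositions 3.3 and 4.1]{BE}, with the determinants written as averages by Weyl's integration formula; see also \cite[Section 1]{CJ}. These identities come from Jacobi's formula for complementary minors and involve no asymptotic analysis.

\medskip
\noindent\textbf{Reduction to a Fredholm determinant.}
Let $\Omega$ be the list of the $2m$ points $e^{\pm i\theta_j}$. Using principal branches, take
\[
h(z)=\prod_{\omega\in\Omega}(1-r\omega z)^\alpha,\qquad\text{so that}\qquad
c(z)=\prod_{\omega\in\Omega}g(\omega z),\quad g(z):=\frac{(1-r/z)^\alpha}{(1-rz)^\alpha}.
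\]
The spectrum of $U\in\mathcal G$ is invariant under conjugation, so $\det h(U)=\prod_j|P(re^{i\theta_j})|^{2\alpha}$. Fixed eigenvalues contribute the factors $h(1)=e^{v_{\rm e}+v_{\rm o}}$ and $h(-1)=e^{v_{\rm e}-v_{\rm o}}$. Including them in \eqref{eq:BE} replaces $\mu$ by $v_{\rm e}$ in all four orthogonal cases. As $v_k=-\frac\alpha k\sum_\omega(r\omega)^k$, the exponential factor becomes
\[
\exp\Big(\pm v_{\rm e}+\frac12\sum_{k\ge1}kv_k^2\Big)=\prod_{\omega}(1-r^2\omega^2)^{\pm\alpha/2}\prod_{\omega,\omega'}(1-r^2\omega\omega')^{-\alpha^2/2}=(1-r^2)^{-m\alpha^2}W_r(\theta).
\]
Write $H$ for the operator $H_L$ of this list $\Omega$, and $K$ for the operator $H_{N+1}$ of the one-point list $\Omega=(1)$. Then \eqref{eq:D}, \eqref{eq:BE} and \eqref{eq:BO} give
\begin{equation}\label{eq:dets}
D_N(\theta,t)=\det(I+\varepsilon H),\qquad (1-r^2)^{\alpha^2}\E_{U(N)}|P(r)|^{2\alpha}=\det(I-K^2).
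\end{equation}
We will use the standard expansion \cite[Chapter 3]{Simon}
\begin{equation}\label{eq:expansion}
\det(I+X)=1+\sum_{q\ge1}\tr\Lambda^qX,\qquad|\tr\Lambda^qX|\le\frac{\|X\|_1^q}{q!},
\end{equation}
where $\|\cdot\|_1$ is the trace norm. The computations that follow apply to both $H$ and $K$.

\medskip
\noindent\textbf{Proof of (i).}
Let $S$ be the half-strip $\{u:\operatorname{Re}u\ge\frac12,\ |\operatorname{Im}u|\le\frac12\}$, and let $\Sigma_\omega=\{\bar\omega e^{\delta u}:u\in S\}$. The function $g$ is analytic in $|z|>r$ except on the ray $[e^\delta,\infty)$. The interior of $\Sigma_1$ contains this ray and the disc $|z-e^\delta|<\delta/3$. So for $|z|\ge1$ outside the interior of $\Sigma_1$,
\[
|g(z)|^{1/\alpha}=\frac{e^\delta\,|z-e^{-\delta}|}{|z|\,|z-e^\delta|}\le e\Big(1+\frac{2\sinh\delta}{\delta/3}\Big)\le 25 .
\]
Hence $|c|\le25^{2m\alpha}$ on the boundary $\mathcal C$ of $\bigcup_\omega\Sigma_\omega$, whether or not these sets overlap, and also on the part of $\{|z|\ge1\}$ outside them.

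For $k\ge1$ we can therefore push the unit circle in $c_k=\frac1{2\pi i}\oint c(z)z^{-k-1}\dd z$ outwards onto $\mathcal C$, with no contribution from infinity. With the orientation inherited from the circle, this gives
\begin{equation}\label{eq:contour}
H_L=\frac1{2\pi i}\int_{\mathcal C}c(z)\,z^{-L}R(z)\,\frac{\dd z}z,\qquad R(z):=(z^{-j-k})_{j,k\ge0}.
\end{equation}
The operator $R(z)$ has rank one, and $\|R(z)\|_1=(1-|z|^{-2})^{-1}\le2/\delta$ on $\mathcal C$. Every point of $\mathcal C$ has the form $z=\bar\omega e^{\delta u}$ with $\omega\in\Omega$ and $u\in\partial S$, and there $\dd z/z=\delta\,\dd u$. Since $\delta L\ge t$,
\begin{equation}\label{eq:norm}
\|H\|_1,\ \|K\|_1\le C'\int_{\partial S}e^{-t\operatorname{Re}u}\,|\dd u|=C'e^{-t/2}\Big(1+\frac2t\Big)\le\frac Ct ,
\end{equation}
with constants depending only on $m$ and $\alpha$. Now (i) follows from \eqref{eq:dets} and \eqref{eq:expansion}.

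\medskip
\noindent\textbf{Proof of (ii).}
The points of $\Omega$ are now distinct, so the sets $\Sigma_\omega$ are disjoint for large $N$. With indices read modulo $p$, we have $\tr R(z_1)\cdots R(z_p)=\prod_j(1-z_j^{-1}z_{j+1}^{-1})^{-1}$. Thus \eqref{eq:contour} gives
\begin{equation}\label{eq:trace}
\tr H_L^p=\sum_{\omega_1,\dots,\omega_p\in\Omega}(\omega_1\cdots\omega_p)^L\int_{(\partial S)^p}\prod_{j=1}^p
\frac{\delta\,c(\bar\omega_je^{\delta u_j})\,e^{-\delta Lu_j}}{1-\omega_j\omega_{j+1}e^{-\delta(u_j+u_{j+1})}}\,\frac{\dd u_j}{2\pi i}.
\end{equation}
By the bounds above, the integrand is dominated by a constant times $\prod_je^{-t\operatorname{Re}u_j}$. As $N\to\infty$ we have $\delta L\to t$ and, for $u,u'\in\partial S$,
\[
\frac{\delta}{1-\omega\omega'e^{-\delta(u+u')}}\to\frac{\mathbf 1_{\omega\omega'=1}}{u+u'},\qquad
c(\bar\omega e^{\delta u})\to\kappa_\omega\frac{(1+u)^\alpha}{(1-u)^\alpha},\qquad
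\kappa_\omega:=\prod_{\omega'\ne\omega}\frac{(1-\omega/\omega')^\alpha}{(1-\omega'/\omega)^\alpha}.
\]
So only the terms of \eqref{eq:trace} with $\omega_j\omega_{j+1}=1$ for every $j$ survive in the limit.

For $K$ there is a single term, with $\kappa_1=1$. Hence $\tr K^p$ converges; call the limit $\tau_p$. For $H$ no term survives when $p$ is odd, because $\pm1\notin\Omega$. When $p$ is even, the $2m$ tuples $(\omega,\bar\omega,\dots,\omega,\bar\omega)$ survive. Each contributes $\tau_p$, because $\omega\bar\omega=1$ and, by the invariance of $\Omega$ under conjugation, $\kappa_\omega\kappa_{\bar\omega}=1$. Whatever the sign $\varepsilon$, it follows that
\[
\tr(\varepsilon H)^p\to m\big(1+(-1)^p\big)\tau_p\qquad(p\ge1).
\]
The direct sum of $m$ copies of $K\oplus(-K)$ has the same limiting traces.

By Newton's identities, $\tr\Lambda^qX$ is a fixed polynomial in $\tr X,\dots,\tr X^q$. So if a sequence $X_N$ is bounded in trace norm and each $\tr X_N^p$ converges, then \eqref{eq:expansion} shows that $\det(I+X_N)$ converges, to a value determined by the limiting traces. In view of \eqref{eq:norm}, we conclude that $\det(I-K^2)=\det(I+K)\det(I-K)$ has a limit $d(t)$, and that $\det(I+\varepsilon H)\to d(t)^m$. By \eqref{eq:dets}, this is (ii). \qed

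\section{Proof of Lemma \ref{lem:I}}\label{sec:integral}

We use the logarithms of the gaps between the $\theta_j$ as variables. All estimates are two-sided, with constants depending only on $m$, $a$ and $b$.

\medskip
\noindent\textbf{Passing to the gaps.}
The function $\rho(\phi)=|1-r^2e^{i\phi}|$ is even and $2\pi$-periodic. On $[0,\pi]$ it is increasing, and $\rho(\phi)\asymp\delta+\phi$. Put $x_j=\min\{\theta_j,\pi-\theta_j\}$. Replacing $\theta$ by $x$ affects only those factors of $W_r$ in which $\theta_j$ and $\theta_k$ lie on opposite sides of $\pi/2$. For such a pair,
\[
\rho(\theta_j-\theta_k)\rho(\theta_j+\theta_k)=\rho(\pi-x_j-x_k)\,\rho(\pi-|x_j-x_k|)\ge\rho(x_j-x_k)\rho(x_j+x_k),
\]
because $|x_j-x_k|+x_j+x_k\le\pi$. Hence $W_r(\theta)\le W_r(x)$. By symmetry, $I_r$ is therefore comparable to the integral of $W_r$ over $0<\theta_1<\dots<\theta_m<\pi/2$.

On this region set $\theta_0=0$, $y_i=\delta+\theta_i-\theta_{i-1}$, and $y_{jk}=\max_{j<i\le k}y_i$. For $0\le j<k\le m$ we have $\delta+\theta_k-\theta_j\asymp y_{jk}$ and $\delta+\theta_k+\theta_j\asymp y_{0k}$, so
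\[
W_r(\theta)\asymp V(y):=\prod_{1\le j<k\le m}(y_{jk}\,y_{0k})^{-2a}\prod_{k=1}^my_{0k}^{\,b}.
\]
The range of $y$ contains $(\delta,1/m)^m$ and is contained in $(\delta,3)^m$. Since $V$ is homogeneous, $I_r$ lies between constant multiples of $J(m\delta)$ and $J(\delta/3)$, where $J(\delta)=\int_{(\delta,1)^m}V(y)\,\dd y$. It suffices to prove the claimed estimate for $J$.

With $y_i=e^{-u_i}$, $u_{jk}=\min_{j<i\le k}u_i$ and $T=\log(1/\delta)$,
\[
J(\delta)=\int_{[0,T]^m}e^{F(u)}\dd u,\qquad F(u):=2a\sum_{1\le j<k\le m}(u_{jk}+u_{0k})-b\sum_{k=1}^mu_{0k}-\sum_{i=1}^mu_i .
\]

\medskip
\noindent\textbf{Reduction to the vertices of the cube.}
Ordering the $u_i$ divides the cube into $m!$ simplices, and $F$ is linear on each. The simplices correspond to the chains $\emptyset=A_0\subset A_1\subset\dots\subset A_m=\{1,\dots,m\}$, where $A_i$ indexes the $i$ largest coordinates. On such a simplex,
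\[
u=\sum_{i=0}^ms_i\mathbf 1_{A_i},\qquad F(u)=\sum_{i=0}^ms_if_i,\qquad\text{where}\quad s_i\ge0,\quad\sum_{i=0}^ms_i=T,\quad f_i:=F(\mathbf 1_{A_i}).
\]
Let $f=\max_if_i$, and eliminate one variable $s_i$ with $f_i=f$. The integrand becomes $e^{fT}\prod_ie^{-(f-f_i)s_i}$, and the remaining variables range over a set between $[0,T/m]^m$ and $[0,T]^m$. As $T\to\infty$, the simplex therefore contributes
\begin{equation}\label{eq:simplex}
\asymp e^{fT}\,T^{\#\{i\,:\,f_i=f\}-1}.
\end{equation}

\medskip
\noindent\textbf{The values at the vertices.}
Given $A\subset\{1,\dots,m\}$, join $i-1$ to $i$ whenever $i\in A$. This divides $\{0,\dots,m\}$ into a block $\{0,\dots,k_0\}$ and $q\ge0$ further blocks of sizes $k_1,\dots,k_q$, with $k_0+\dots+k_q=m$. At $u=\mathbf 1_A$, we have $u_{jk}=1$ if $j$ and $k$ share a block, and $u_{jk}=0$ otherwise. Counting pairs gives
\[
F(\mathbf 1_A)=4a\binom{k_0}2-(b+1)k_0+\sum_{i=1}^q\Big(2a\binom{k_i}2-(k_i-1)\Big)=E_{k_0}+\sum_{i=1}^qB_{k_i}.
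\]
If $m=1$, the only values are $0$ and $E_1$, and \eqref{eq:simplex} proves the lemma. If $m\ge2$, the sets
\begin{equation}\label{eq:three}
\emptyset\subset\{2,\dots,m\}\subset\{1,\dots,m\}
\end{equation}
give the values $0$, $B_m$ and $E_m$. For any other $A$, either $0<k_0<m$, or $1<k_i<m$ for some $i\ge1$. Since $E_0=B_1=0$, and $E_k/k$ and $B_k/(k-1)$ are strictly increasing in $k$, we then have
\[
F(\mathbf 1_A)<\frac{k_0}m\,E_m+\frac{m-k_0-q}{m-1}\,B_m\le\lambda .
\]
The last step uses $\lambda\ge0$ and the fact that the two coefficients are nonnegative with sum at most $1$. Indeed, if $q=0$ then $k_0=m$, and if $q\ge1$ the second coefficient is at most $1-k_0/(m-1)$.

So the largest vertex value is $\lambda$, and it is attained at exactly $\nu$ sets. By \eqref{eq:three} these sets lie on a common chain. Summing \eqref{eq:simplex} over all chains gives $J(\delta)\asymp e^{\lambda T}T^{\nu-1}$, as required. \qed

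\end{document}
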